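# The Complexity of Almost-Sure Controller Synthesis for One-Counter Markov Decision Processes and Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-counter Markov decision processes (OC-MDPs) model controlled stochastic systems with one unbounded counter, such as the length of a queue. A basic task of the controller is to empty the counter, with probability 1, in one of a given set of states. Since the model was introduced, deciding whether this is possible has been known to be PSPACE-hard and in EXPTIME. We show that the problem is EXPTIME-complete. The same holds for Büchi objectives and for two-player one-counter stochastic games, where the previous upper bound was doubly exponential. With counter updates written in binary, all these problems are 2EXPTIME-complete. We also show that any non-trivial approximation of the reachability value of an OC-MDP is EXPTIME-hard.

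## 1 Introduction

Qualitative controller synthesis asks for a strategy under which a stochastic system meets its specification with probability 1. For finite systems this is a graph problem, and the transition probabilities play no role. For infinite systems they do matter, since they determine whether the system keeps returning to the places where the controller can make progress. In this paper, we determine the computational cost of this phenomenon for systems with a single counter.

*Probabilistic Systems with a Counter.* A *one-counter Markov decision process* (OC-MDP) is a finite MDP whose transitions also update a non-negative counter [7]. OC-MDPs are the controlled version of the quasi-birth-death processes of queueing theory, and they subsume solvency games [3]. Adding an adversary yields *one-counter simple stochastic games* (OC-SSGs) [5]. Replacing the counter by a stack makes qualitative synthesis undecidable, already without an adversary [8].

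*Almost-Sure Objectives & Limitations of Current Results.* Whether the controller of an OC-MDP can empty the counter almost surely is decidable in polynomial time [7]. The problem becomes much harder for *selective termination*, where the counter must be emptied in a prescribed set of states. Brázdil, Brožek, Etessami, Kučera, and Wojtczak [7] proved that almost-sure selective termination is PSPACE-hard and in EXPTIME. Göller and Lohrey [10] gave another proof of PSPACE-hardness and extended it to the question whether the value equals 1. For OC-SSGs, a doubly exponential upper bound was announced in [5]. To our knowledge, none of these bounds has been improved since.

*Our Contribution.* We close both gaps, and we also cover Büchi objectives and *succinct* systems, whose counter updates are written in binary.

**Theorem 1.** *Deciding whether the controller can satisfy a reachability or Büchi objective with probability 1 is*

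- *EXPTIME-complete for OC-MDPs and for OC-SSGs;*
- *2EXPTIME-complete for succinct OC-MDPs and for succinct OC-SSGs.*

*The lower bounds hold for selective termination in OC-MDPs with initial counter value 1. Within the stated time bounds we can compute the winning region and a pure memoryless winning strategy that is ultimately periodic in the counter.*

The same tools raise the lower bound of [10] and make it robust to approximation.

**Theorem 2.** *For every rational $0<\varepsilon<1$, it is EXPTIME-hard to distinguish OC-MDPs with reachability value 1 from those with value at most $\varepsilon$. For succinct OC-MDPs this is 2EXPTIME-hard.*

*Significance.* Non-stochastic one-counter games are PSPACE-complete [13, 18], and EXPSPACE-complete when succinct [11]. So, unless PSPACE = EXPTIME, winning almost surely against chance is strictly harder than winning against an adversary. Facing both at once costs nothing more.

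One part of Theorem 1 rests on a recent preprint. The upper bounds *for two players* use the quasipolynomial algorithm for finite stochastic mean-payoff games of [15]. Without it, our proof gives NEXPTIME ∩ coNEXPTIME for OC-SSGs, and one exponential more for succinct ones. The lower bounds and all results on OC-MDPs are independent of [15].

*Related Work.* Our algorithm follows the approach of Blahoudek et al. [4] to consumption MDPs, where a bounded resource is refilled in *reload states*. They discard reload states until the target can be reached safely, with positive probability, from each remaining one. Every visit to a reload state then starts a fresh attempt, so the target is visited infinitely often almost surely. We carry this scheme over to an unbounded counter and an adversary. The periodicity of winning regions in OC-MDPs and their link to non-selective termination come from [7]. Summarizing the play above a given height is standard for pushdown games [18, 20]. Strategies that are periodic in the counter are studied in [1].

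The closest predecessor of our lower bound is the work of Balaji et al. [2], who show that finding an optimal action in a finite-horizon MDP is EXPTIME-complete. From them we take the idea of simulating subtraction by adding a common offset to all values. We need in addition to know the offset, and we arrange for it to telescope. The resulting identity is akin to the sawtooth expansion of $x^2$ used in [21]. Encoding a tape as a number is classical [19], verifying a Boolean recurrence while counting down appears in [12, 13], and amplifying a ratio of small probabilities by restarts is familiar from probabilistic automata [9]. Quantitative questions on non-selective termination are studied in [6, 16].

*Paper Organization & Outline of Techniques.* Section 2 gives the definitions. Section 3 introduces *level tables*, which represent candidate winning regions whose period is not known in advance. Section 4 prunes a table by safety and by safe positive reachability. Section 5 adds a test, based on mean-payoff games, ensuring that the controller can always bring the counter back down. The low configurations can then serve as reload states, which gives the upper bounds in Section 6. Section 7 proves the lower bounds. There we let the controller "reload" to the next multiple of an exponentially large period, and we encode a long computation in the sign of the drift between two reloads. Two technical proofs are in the appendix.

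## 2 Preliminaries

**Definition 1 (OC-SSG).** An OC-SSG $\mathcal G$ consists of a finite set $Q$ of *states*, partitioned among Max (the controller), Min, and chance, and of two finite sets of *rules* $(q,d,q')$: *zero rules*, with $d\in\{0,1\}$, and *positive rules*, with $d\in\{-1,0,1\}$. Every state has a rule of each kind. In a chance state, the rules of each kind carry positive rational probabilities summing to 1. An *OC-MDP* is an OC-SSG in which Min owns no state. In a *succinct* system, the updates $d$ are arbitrary integers written in binary (non-negative for zero rules).

A *configuration* is a pair $(q,n)\in Q\times\mathbb N$, and $n$ is its *level*. The owner of $q$ selects a zero rule if $n=0$ and a positive rule otherwise. The rule $(q,d,q')$ leads to the *successor* $(q',\max(0,n+d))$. Strategies may use history and randomization. For a set $U$ of configurations, we write $U[n]=\{q\mid (q,n)\in U\}$, and $U_{\le h}$ is the part of $U$ on levels at most $h$.

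### 2.1 Objectives and Problems

A *target* is a set $T=(T_0\times\{0\})\cup(T_+\times\{1,2,\dots\})$ with $T_0,T_+\subseteq Q$. The *reachability* objective is to visit $T$, and the *Büchi* objective is to visit $T$ infinitely often. *Selective termination* in $F\subseteq Q$ is reachability of $F\times\{0\}$ when all zero rules have the form $(q,0,q)$. Reachability reduces to Büchi by making $T$ absorbing.

A strategy of Max is *winning* in a configuration if it satisfies the objective with probability 1 against every strategy of Min. We denote by $\mathit{Win}(\mathcal G)$ the set of configurations that have a winning strategy for the Büchi objective. A winning strategy never leaves this set, because its continuation after any history of positive probability is again winning. The *value* of a configuration of an OC-MDP is the supremum of the probability of the objective over all strategies.

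As an example, take a single chance state $q$ that adds 1 with probability $p$ and subtracts 1 otherwise, and let $F=\{q\}$. The target can be reached with positive probability from everywhere. Yet it is reached almost surely only if $p\le 1/2$. Thus, unlike in consumption MDPs, safety and positive reachability do not suffice.

### 2.2 Finite Weighted Games

A *weighted game* is a finite turn-based stochastic game with rational probabilities and edge weights in $\{-1,0,1\}$. Let $\mathsf{Down}$ be the set of runs whose partial sums of weights are unbounded from below. We call a pure memoryless strategy *positional*.

**Fact 1** ([5]). *(a) In a weighted game where Max maximizes and Min minimizes the probability of $\mathsf{Down}$, both players have positional strategies that are optimal in all states. (b) If Min has no choices, we can decide in polynomial time whether the supremum probability that the sum reaches $-1$ from a given state equals 1.*

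In the *mean-payoff* version of a weighted game, Min wants the expected limit inferior of the average weight to be large, and Max wants it to be small. The *sign test* computes the states with non-negative value.

**Fact 2.** *(a) Both players have optimal positional mean-payoff strategies [14]. The sign test is in polynomial time if Min has no choices [17], and in NP ∩ coNP in general. (b) The sign test takes deterministic time $2^{O(\log^2 L)}$ on games of bit length $L$ [15].*

## 3 Level Tables

In Sections 3–6 we fix a non-succinct OC-SSG $\mathcal G$ with a Büchi target $T$. For $X\subseteq Q$, let $\mathcal G_X$ be obtained from $\mathcal G$ by making level 0 absorbing and replacing $T_0$ by $X$. Put
$$\Phi(X)=\mathit{Win}(\mathcal G_X)[1].$$
The map $\Phi$ is monotone.

**Lemma 1.** *Let $\mathcal G'$ be $\mathcal G$ or one of the games $\mathcal G_X$. Then $\mathit{Win}(\mathcal G')[n+1]=\Phi(\mathit{Win}(\mathcal G')[n])$ for all $n$.*

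*Proof.* Let $Y=\mathit{Win}(\mathcal G')[n]$. A strategy winning in $(q,n+1)$ enters level $n$ only in $Y$, and almost all of its runs that stay above level $n$ satisfy the objective. Shifted down by $n$, it wins $\mathcal G_Y$ from $(q,1)$. Conversely, Max can follow a shifted winning strategy of $\mathcal G_Y$ and switch to a winning strategy of $\mathcal G'$ on reaching level $n$. ∎

We approximate $\Phi$ from above.

**Definition 2 (Level table).** A *level table* is a pair $(f,Z)$ with $f\colon 2^Q\to 2^Q$ and $Z\subseteq Q$. It is *sound* if $\Phi(X)\subseteq f(X)$ for all $X$, and $\mathit{Win}(\mathcal G)[0]\subseteq Z$. For $X\subseteq Q$, the table defines the set $U^X$ of configurations with $U^X[n]=f^n(X)$.

We do not require $f$ to be monotone. Lemma 1 and the monotonicity of $\Phi$ show, by induction on the level, that every sound table satisfies
$$\mathit{Win}(\mathcal G_X)\subseteq U^X\quad\text{and}\quad \mathit{Win}(\mathcal G)\subseteq U^Z. \tag{1}$$

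## 4 Safety and Positive Reachability

A configuration of Max is *safe* in a set $U$ if it has a successor in $U$. A configuration of Min or chance is safe in $U$ if all its successors are in $U$.

**Rule 1.** If $(q,1)\in U^X$ is not safe in $U^X$, remove $q$ from $f(X)$. If $(q,0)\in U^Z$ is not safe in $U^Z$ in the game $\mathcal G$, remove $q$ from $Z$.

Winning configurations are safe in the winning region, so by (1) the rule preserves soundness. Moreover, the part of $U^X$ from level $n-1$ upwards is a shifted copy of $U^{f^{n-1}(X)}$. Hence, once Rule 1 removes nothing, every configuration of $U^Z$ is safe in $U^Z$.

For a game $\mathcal G'$ and a set $U$, let $\mathit{Attr}(\mathcal G',U)$ be the least $A\subseteq U$ that contains

- the target configurations in $U$,
- every Max or chance configuration of $U$ with a successor in $A$, and
- every Min configuration of $U$ with all successors in $A$.

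**Rule 2.** If $(q,1)\in U^X\setminus\mathit{Attr}(\mathcal G_X,U^X)$, remove $q$ from $f(X)$. If $(q,0)\in U^Z\setminus\mathit{Attr}(\mathcal G,U^Z)$, remove $q$ from $Z$.

From $U\setminus\mathit{Attr}(\mathcal G',U)$, Min can avoid the target for as long as the play stays in $U$. By (1), winning strategies do stay in the sets used by the rule. So Rule 2 preserves soundness.

The next lemma, proved in Appendix A.1, shows that Rule 2 can be evaluated on a graph of exponential size.

**Lemma 2.** *Let $M=|Q|\cdot4^{|Q|}$. Then*
$$\mathit{Attr}(\mathcal G_X,U^X)[1]=\mathit{Attr}(\mathcal G_X,U^X_{\le M})[1]\quad\text{and}\quad\mathit{Attr}(\mathcal G,U^Z)[0]=\mathit{Attr}(\mathcal G,U^Z_{\le M})[0].$$

## 5 Descent

It remains to ensure that failed attempts to reach the target can be repeated. We call a weighted game *descending* if Max can enforce $\mathsf{Down}$ almost surely from every state.

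Descent is not determined by the mean payoff alone. A walk with zero drift descends if it fluctuates, but not if all its cycles have weight zero. We separate these cases by handing each chance move to Max with a tiny probability, which turns fluctuation into negative drift. Appendix A.2 uses this to prove the following lemma.

**Lemma 3.** *Given a weighted game, we can compute one of the following in polynomial time with access to the sign test:*

- *a positional strategy of Max that enforces $\mathsf{Down}$ almost surely from every state;*
- *a state from which Max cannot make the sum reach $-1$ almost surely.*

*If Min has no choices, the same is true of all games passed to the sign test.*

Assume that Rule 1 removes nothing. Let $\mathcal C$ be the family of sets that lie on a cycle of $f$. Then $f$ permutes $\mathcal C$, so $f^{-1}$ is defined on $\mathcal C$. We build a weighted game $\mathcal W_f$ as follows.

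- Its states are the pairs $(q,X)$ with $X\in\mathcal C$ and $q\in f(X)$, owned by the owner of $q$. The set $X$ describes the level just below the current one.
- If $q\in T_+$, the only edge of $(q,X)$ is a self-loop of weight $-1$.
- Otherwise, each positive rule $(q,d,q')$ gives an edge of weight $d$ to $(q',f^d(X))$, provided that this pair is a state.

By safety, every Max state has an edge, and Min and chance states outside $T_+$ keep all their rules, with the same probabilities.

**Rule 3.** If Lemma 3 applied to $\mathcal W_f$ returns a state $(q,X)$, remove $q$ from $f(X)$.

This rule also preserves soundness. Indeed, suppose that $q\in\Phi(X)$. A winning strategy of $\mathcal G_X$ from $(q,1)$ stays in $U^X$ and almost surely reaches level 0 or a state of $T_+$. Until then, the map $(q',n)\mapsto(q',f^{n-1}(X))$ turns it into a strategy of $\mathcal W_f$. In both cases the sum reaches $-1$, so Lemma 3 cannot return $(q,X)$.

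## 6 Büchi

Algorithm 1 prunes the largest table until it is stable.

```
Algorithm 1: Almost-sure Büchi in an OC-SSG
  Z ← Q;  f(X) ← Q for every X ⊆ Q
  repeat
      remove one state, using the first of Rules 1, 2, 3 that can do so
  until no rule removes a state
  return (f, Z)
```

**Theorem 3.** *Upon termination of Algorithm 1, $U^Z=\mathit{Win}(\mathcal G)$. Max has a positional strategy that wins in all of $U^Z$ and is periodic above level $2^{|Q|}+M$, with period at most $2^{|Q|}$.*

*Proof.* The table stays sound, so $\mathit{Win}(\mathcal G)\subseteq U^Z$. Write $U=U^Z$ and $N=2^{|Q|}$, and note that $f^n(Z)\in\mathcal C$ for all $n\ge N-1$. Consider the finite set
$$A=\mathit{Attr}(\mathcal G,U_{\le N+M}).$$

We first show that $U_{\le N}\subseteq A$. Level 0 of $U$ lies in $A$ by Rule 2 and Lemma 2. Suppose that level $n<N$ of $U$ lies in $A$, and let $X=U[n]$. Then $A$ contains $\mathit{Attr}(\mathcal G_X,U^X_{\le M})$ shifted up by $n$. By Rule 2 and Lemma 2, level 1 of that attractor is $f(X)=U[n+1]$.

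Since Rule 3 removes nothing, Lemma 3 provides a positional strategy $\sigma$ for $\mathcal W_f$. Define the *rank* of a configuration of $A$ as the stage at which it enters the attractor. Max plays as follows:

- in $U\cap T$, any move that stays in $U$, chosen as a function of the state and of the level of $U$ below;
- in $A\setminus T$, a move that decreases the rank;
- in any other $(q,n)\in U$, the move of $\sigma$ in $(q,f^{n-1}(Z))$.

This strategy stays in $U$ and has the claimed form. Fix any strategy of Min. Outside $A\cup T$ the play follows $\sigma$ in $\mathcal W_f$. A run that remains outside $A\cup T$ forever has partial sums bounded from below, which has probability 0. So $A\cup T$ is almost surely visited infinitely often.

Now $A$ acts as a set of reload states. Let $p$ be the least probability of a rule (or 1 if there is no chance state). After every visit to $A$, whatever the history, $T$ is reached within $|A|$ steps with probability at least $p^{|A|}$. Hence $T$ is almost surely visited infinitely often. ∎

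*Proof (of the upper bounds in Theorem 1).* Algorithm 1 performs at most $|Q|(2^{|Q|}+1)$ removals. By Lemmas 2 and 3, each takes exponential time plus exponentially many sign tests on games of exponential bit length. By Fact 2, such a test takes exponential time. Part (a) suffices for OC-MDPs, and part (b) is used for OC-SSGs. Membership of a configuration in $U^Z$ is decided by reducing its level modulo the period.

In a succinct system, we replace each rule by a chain of unit updates through fresh non-target states. If a decrementing chain hits level 0 early, a zero rule jumps to its end. This blows up the system by one exponential. ∎

## 7 Lower Bounds

We describe MDPs by *actions* with random outcomes. These are implemented by intermediate chance states.

### 7.1 Computing with a Finite Horizon

A *queue machine* has finitely many control states and a non-empty queue over the symbols $0,\dots,m-1$, where $m\ge2$. In each step it removes the first symbol. Depending on this symbol and on the control state, it changes the control state and appends one or two symbols. It accepts by entering a distinguished state, which it never leaves. By cycling a tape through the queue, such a machine simulates a deterministic Turing machine with polynomial overhead.

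For a finite MDP with a terminal reward $r$ on states, let $V_t(s)$ be the maximal expected reward of the state reached from $s$ after exactly $t$ steps.

**Lemma 4.** *From a queue machine and its initial queue, we can compute in polynomial time a finite MDP $\mathcal M$, a state $s_0$, a reward $r$ with values in $[-\frac12,\frac12]$, and a rational $\gamma\in(0,1)$ with the following property for every $t\ge0$. If the machine is in its accepting state after $t$ steps, then $V_t(s_0)\ge\gamma^{t+1}$. Otherwise, $V_t(s_0)\le-\gamma^{t+1}$.*

*Proof.* Put $\beta=64m^4$ and $K=8m^2\beta$.

*Encoding.* The *number* of a word $b_0\dots b_{k-1}$ is $\sum_j b_j\beta^{-j}\in[0,m]$. Let $x$ be the number of the queue, and let $\eta=\beta^{-k}$, where $k$ is its length. We encode a configuration of the machine by the vector
$$u=(1,\ x,\ \eta,\ y,\ z,\ (e_p)_p,\ \mathit{acc}),\qquad y=\eta x,\quad z=\eta^2 .$$
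Here $e_p$ is 1 for the current control state and 0 for the others, and $\mathit{acc}$ is $1$ in the accepting state and $-1$ elsewhere. All coordinates have absolute value at most $m$. Below, constants are read as multiples of the first coordinate.

The actions of $\mathcal M$ are the pairs $a=(p,b)$ of a control state and a symbol. Suppose that on $(p,b)$ the machine enters $p'$ and appends a word of length $l\in\{1,2\}$ with number $c$. Define the linear map $L_a$ by
$$x'=\beta(x-b+c\eta),\quad \eta'=\beta^{1-l}\eta,\quad y'=\beta^{2-l}(y-b\eta+cz),\quad z'=\beta^{2-2l}z,$$
with the remaining coordinates set to their constant values for $p'$. Call $a$ *correct* for $u$ if it consists of the current control state and the first symbol $b_0$ of the queue. In that case, $L_au$ encodes the next configuration. For every $a$, the absolute coefficients in each row of $L_a$ sum to at most $2m\beta$. Hence $|(L_au)_i|\le2m^2\beta$.

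*Selecting the correct action.* Consider the linear form
$$\ell_a(u)=2bx-2cy-b^2+2bc\eta-c^2z+e_p-1 .$$
Its absolute coefficients sum to at most $7m^2$. On encodings it satisfies
$$\ell_a(u)=x^2-(x-b+c\eta)^2+e_p-1. \tag{2}$$
The quantity $x-b_0+c\eta$ is the number of a word divided by $\beta$, so it lies in $[0,\frac14]$. Thus $\ell_a(u)\ge x^2-\frac1{16}$ for the correct action. If $b$ is wrong then $\ell_a(u)\le x^2-\frac9{16}$, and if $p$ is wrong then $\ell_a(u)\le x^2-1$. The correct action therefore leads by at least $\frac12$. Since $K/2=4m^2\beta$, it also maximizes each of the forms $K\ell_a(u)\pm(L_au)_i$.

*The MDP.* The states of $\mathcal M$ are $o$ and, for each coordinate $i$, two states $i^+$ and $i^-$. Put
$$\varphi_{o,a}(u)=K\ell_a(u),\qquad \varphi_{i^\pm,a}(u)=K\ell_a(u)\pm(L_au)_i .$$
Write $\varphi_{s,a}(u)=\sum_j\kappa_ju_j$. Then $\sum_j|\kappa_j|\le7m^2K+2m\beta\le\beta^2$. In state $s$, action $a$ leads with probability $|\kappa_j|/\beta^2$ to $j^+$ or $j^-$, according to the sign of $\kappa_j$. With the remaining probability it leads to $o$.

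Let $u_t$ encode the configuration after $t$ steps, and let $x_t$ be the number of its queue. We claim that
$$V_t(o)=-K\beta^{-2t-2}x_t^2,\qquad V_t(i^\pm)=V_t(o)\pm\beta^{-2t}(u_t)_i, \tag{3}$$
where the case $t=0$ defines the reward. Assume (3) for $t$. Then
$$V_{t+1}(s)=V_t(o)+\beta^{-2t-2}\max_a\varphi_{s,a}(u_t).$$
The maximum is attained by the correct action. For this action, $L_au_t=u_{t+1}$, and (2) gives $\ell_a(u_t)=x_t^2-\beta^{-2}x_{t+1}^2$. Substituting yields (3) for $t+1$.

For $s_0=\mathit{acc}^+$ we obtain
$$V_t(s_0)=\beta^{-2t}\Big(\mathit{acc}_t-\frac{x_t^2}{8m^2}\Big),$$
and the subtracted term lies in $[0,\frac18]$. Dividing all rewards by $4m$ proves the lemma with $\gamma=\beta^{-2}$. ∎

### 7.2 Auditing the Counter

Fix an integer $D\ge2$, and put $H=2^{D-1}$ and $P=2HD$. We need to make the controller report truthfully where the counter stands modulo $P$.

**Lemma 5.** *There are a map $\tau\colon\mathbb Z\to\{0,1\}^6$ and a function $\Psi$, the latter independent of $D$, such that $\tau(n)=\mathbf 0$ for $n\le0$ and*
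$$\tau(n)=\Psi\big(\tau(n-1),\tau(n-D+1),\tau(n-D)\big)\quad\text{for } n\ge1 .$$
*For $n\ge1$, the component $\mathit{full}$ of $\tau(n)$ is set iff $n\equiv0\pmod P$, and the component $\mathit{half}$ is set iff $n\equiv P/2\pmod P$.*

*Proof.* For $n\ge1$, abbreviate $\iota=\neg\mathit{pos}(n-1)\vee\mathit{tick}(n-D)\vee\mathit{carry}(n-1)$, and put
$$\begin{aligned}
\mathit{pos}(n)&=1, & \mathit{tick}(n)&=\neg\mathit{pos}(n-1)\vee\mathit{tick}(n-D),\\
\mathit{bit}(n)&=\mathit{bit}(n-D)\oplus\iota, & \mathit{full}(n)&=\mathit{tick}(n-D+1)\wedge\iota\wedge\mathit{bit}(n-D),\\
\mathit{carry}(n)&=\mathit{bit}(n-D)\wedge\iota, & \mathit{half}(n)&=\mathit{tick}(n-D+1)\wedge\iota\wedge\neg\mathit{bit}(n-D).
\end{aligned}$$
Write $n=(k-1)D+j+1$ with $k\ge1$ and $0\le j<D$. The recurrence computes $k$ from $k-1$ by binary increment. By induction on $n$:

- $\mathit{tick}(n)$ holds iff $j=0$;
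- $\iota$ holds iff $2^j\mid k$;
- $\mathit{bit}(n)$ is binary digit $j$ of $k$;
- $\mathit{carry}(n)$ holds iff $2^{j+1}\mid k$.

Finally, $\mathit{tick}(n-D+1)$ holds iff $n=kD$. In that case, $\mathit{full}(n)$ says that $k\equiv0$ and $\mathit{half}(n)$ says that $k\equiv H$ modulo $2H$. ∎

The *audit gadget* with parameter $\lambda\in(0,1]$ has a state $\mathsf{audit}(v)$ for each $v\in\{0,1\}^6$, representing the *claim* that $\tau(n)=v$ for the current counter value $n$. In this state the controller either moves to a losing state $\mathsf{sink}$, or names claims $v_1,v_2,v_3$ with $\Psi(v_1,v_2,v_3)=v$. In the latter case:

- for each $i$, with probability $\lambda/3$, the play moves to $\mathsf{audit}(v_i)$ and subtracts $d_i$, where $(d_1,d_2,d_3)=(1,D-1,D)$;
- with probability $1-\lambda$, the play leaves the gadget for a state $\mathsf{reload}$.

The audit *fails* if it reaches $\mathsf{sink}$, or reaches level 0 in a state $\mathsf{audit}(v)$ with $v\ne\mathbf 0$.

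A strategy is *honest* if all its claims are true and it never chooses $\mathsf{sink}$. Under an honest strategy no audit fails. If a claim $v$ is false, then one of $v_1,v_2,v_3$ is false too. Hence an audit of a false claim on level $n$ fails with probability at least $(\lambda/3)^n$.

### 7.3 Almost-Sure Selective Termination

Take a language in EXPTIME or 2EXPTIME, a queue machine accepting it, and an input. Choose $D$ so that the machine accepts within $H$ steps if it accepts at all. For EXPTIME a polynomial $D$ suffices, and for 2EXPTIME a $D$ with polynomially many bits. Let $\mathcal M,s_0,r,\gamma$ be given by Lemma 4, and put $\lambda=(\gamma/8)^2$.

Our OC-MDP consists of the audit gadget and the states below. Whenever the controller makes a claim $v$ in one of these states, the play moves to $\mathsf{audit}(v)$ with probability $\frac12$, and otherwise proceeds as described.

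- In $\mathsf{reload}$, the controller either adds 1 and stays, or makes a claim with $\mathit{full}$ set and moves to $\mathsf{sim}(s_0)$.
- In $\mathsf{sim}(s)$, where $s$ is a state of $\mathcal M$, the controller makes a claim.
  - If $\mathit{half}$ is not set, the controller picks an action of $\mathcal M$. The play subtracts $D$ and moves to $\mathsf{sim}(s')$, where $s'$ is the random successor in $\mathcal M$.
  - If $\mathit{half}$ is set, the play moves to $\mathsf{down}$ with probability $(1+r(s))/2$. Otherwise it adds 1 and moves to $\mathsf{up}$.
- In $\mathsf{down}$, with probability $\frac12$ the play subtracts $D$ and stays. Otherwise it moves to $\mathsf{reload}$. The state $\mathsf{up}$ is the same, except that it adds $D$.

The set $F$ contains all states except $\mathsf{sink}$ and the states $\mathsf{audit}(v)$ with $v\neq\mathbf 0$.

**Lemma 6.** *The controller can terminate in $F$ almost surely from $(\mathsf{reload},1)$ iff the machine accepts.*

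*Proof.* A false claim leads to a failed audit with positive probability, so we may restrict attention to honest strategies. Under these, every terminating run ends in $F$. Honest behaviour and the movement of the counter are constrained only by the residue modulo $P$. We may therefore continue the process on all of $\mathbb Z$ and ask whether it almost surely reaches a level $\le0$.

A *round* begins with a claim in $\mathsf{reload}$, necessarily on a level $kP$. It ends on the next entry to $\mathsf{reload}$, say on level $n$. Put $\Delta=\lceil n/P\rceil-k$. The next round, if any, begins on level $(k+\Delta)P$ or higher, and the controller can begin it exactly there. We estimate the expectation of $\Delta$.

*Rounds without an audit.* Such a round contains $H+2$ claims, so it has probability $2^{-H-2}$. It performs exactly $H$ steps of $\mathcal M$ and reaches some $\mathsf{sim}(s_H)$ on level $kP-HD$. It then makes $J$ steps of size $D$ in $\mathsf{down}$ or $\mathsf{up}$, where $\Pr(J\ge j)=2^{-j}$. We get $\Delta=-\lfloor(H+J)/(2H)\rfloor$ in $\mathsf{down}$. Because of the added 1, we get $\Delta=+\lfloor(H+J)/(2H)\rfloor$ in $\mathsf{up}$. Let $g$ be the expectation of $\lfloor(H+J)/(2H)\rfloor$. Then $g\ge2^{-H}$.

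*Rounds with an audit.* The audit starts on a level in $[kP-HD,\,kP]$. It makes $J$ steps down, each of size at most $D$, where now $\Pr(J\ge j)=\lambda^j$. So $0\le-\Delta\le\lfloor(H+J)/(2H)\rfloor$, and the expectation of the right-hand side is $\sum_{i\ge0}\lambda^{(2i+1)H}\le2\lambda^H$.

Put $\theta=(\gamma/4)^{H+1}$, and note that $2\lambda^H\le\theta/2$. Conditioned on the past,
$$\mathbb E[\Delta]=-2^{-H-2}\,g\,\mathbb E[r(s_H)]-e,\qquad 0\le e\le\theta/2, \tag{4}$$
where $\mathbb E[r(s_H)]$ is the expected reward of the $H$-step policy that the controller follows in $\mathcal M$ in this round.

*Suppose that the machine accepts.* Let the controller use an optimal $H$-step policy and begin each round as early as possible. The increments $\Delta$ are then independent and identically distributed. By (4) and Lemma 4, their mean is at most $-\theta$. So the counter almost surely reaches a level $\le 0$.

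*Suppose that the machine does not accept.* By (4), every honest strategy has $\mathbb E[\Delta]\ge\theta/2$ in every round. Put $Y=1+J$. Then $|\Delta|\le Y$, the round stays at or above level $(k-Y)P$, and $\Pr(Y>j)\le2^{-j}$. Since
$$\mathbb E[e^{-\alpha\Delta}]\le1-\alpha\theta/2+\alpha^2\,\mathbb E[Y^2e^{\alpha Y}],$$
there are $\alpha>0$ and $\kappa<1$, independent of the strategy and the past, with $\mathbb E[e^{-\alpha\Delta}]\le\kappa$ and $\mathbb E[e^{\alpha Y}]\le2$.

Number the rounds from 0, and let round $i$ begin on level $k_iP$, with $k_i=\infty$ if it never begins. Termination in round $i$ requires $k_i\le Y_i$. This has probability at most
$$\mathbb E\big[e^{\alpha(Y_i-k_i)}\big]\le2\kappa^ie^{-\alpha k_0}.$$
Summing over $i$ shows that from all sufficiently high levels, every honest strategy terminates with probability less than 1. From $(\mathsf{reload},1)$, a terminating strategy must begin a round. Since $r\le\frac12$, that round enters $\mathsf{up}$ and reaches such a level with positive probability. Hence no strategy is winning. ∎

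*Proof (of the lower bounds in Theorem 1).* The OC-MDP above is computed in polynomial time, with updates in binary. Lemma 6 thus gives 2EXPTIME-hardness for succinct OC-MDPs. If $D$ is polynomial, we replace each update by a chain of unit updates, whose states belong to $F$ iff the end of the chain does. This gives EXPTIME-hardness. ∎

### 7.4 Approximating the Value

In Section 7.3, a false claim on a high level is rarely caught, so that construction gives no gap in the value. To obtain one, we run every audit to the end and restart after a successful audit.

*Proof (of Theorem 2).* Choose $\mathcal M$ and $D$ as before, and take the audit gadget with $\lambda=1$. The initial configuration is $(\mathsf{reload},0)$, and the target is $(\mathsf{goal},0)$.

- In $\mathsf{reload}$, the controller raises the counter to any level $n\ge1$. A fair coin then picks $i\in\{\mathit{win},\mathit{lose}\}$, and the play moves to $\mathsf{run}(i,s_0)$.
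- In $\mathsf{run}(i,s)$ on a positive level, the controller makes a claim, which is audited with probability $\frac89$. If it is not audited, two things happen in turn.
  - If $\mathit{full}$ is set, the play *survives* with probability $(1+r(s))/2$ for $i=\mathit{win}$, and $\frac12$ for $i=\mathit{lose}$. On survival, $s$ is reset to $s_0$. Otherwise the counter is emptied and the play returns to $(\mathsf{reload},0)$.
  - The controller picks an action of $\mathcal M$, the state $s$ is updated, and 1 is subtracted.
- On level 0, the states $\mathsf{run}(\mathit{win},s)$ lead to $\mathsf{goal}$ with probability $\varepsilon$, and otherwise to $\mathsf{reload}$. The states $\mathsf{run}(\mathit{lose},s)$ and failed audits lead to $\mathsf{sink}$. The state $\mathsf{audit}(\mathbf 0)$ leads to $\mathsf{reload}$.

Each visit to $(\mathsf{reload},0)$ begins an *attempt*. Its *score* is $1$ if it reaches level 0 in a state $\mathsf{run}(\mathit{win},s)$, it is $-1$ if it ends in $\mathsf{sink}$, and it is $0$ otherwise.

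From a $\mathsf{run}$ state on level $n\ge1$, level 0 is reached in a $\mathsf{run}$ state with probability at most $9^{-n}$. So honest play has expected score at least $-9^{-n}$, while a false claim yields at most $9^{-n}-\frac89 3^{-n}\le-9^{-n}$. Inside an audit of a true claim, honesty gives the best possible score 0. Hence honest play maximizes the expected score.

Consider an honest attempt from level $n=kP+t$, where $0\le t<P$. It scores $-1$ with probability $\frac12 9^{-n}2^{-k}$. The maximal probability of scoring $1$ is this number times $R_n$, where
$$R_n=(1+V_t(s_0))\,(1+V_P(s_0))^{k-1}\ \text{ for }k\ge1,\qquad R_n=1\ \text{ for }k=0 .$$

If the machine does not accept, then $R_n\le1$ for all $n$, so no strategy has a positive expected score. In each attempt, the probability of $\mathsf{goal}$ is then at most $\varepsilon$ times that of $\mathsf{sink}$. Summing over the attempts bounds the value by $\varepsilon$.

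If the machine accepts, then $V_P(s_0)>0$, so $R_n\to\infty$. Repeating the best honest attempt from level $n$ reaches $\mathsf{goal}$ with probability $\varepsilon R_n/(1+\varepsilon R_n)$. Hence the value is 1. For polynomial $D$, the updates are again expanded into unit steps. ∎

## 8 Conclusion & Future Work

We determined the complexity of almost-sure reachability and Büchi objectives in one-counter MDPs and stochastic games, for both unary and binary updates. Our algorithm does not cover co-Büchi or parity objectives, where a failed attempt cannot always be repeated at no cost. We also prove no upper bound matching Theorem 2. The exact complexity of these problems, and that of concurrent one-counter games, are natural next questions.

## References

1. M. Ajdarów, J. C. A. Main, P. Novotný, M. Randour. Taming infinity one chunk at a time: Concisely represented strategies in one-counter MDPs. ICALP 2025. arXiv:2503.00788.
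2. N. Balaji, S. Kiefer, P. Novotný, G. A. Pérez, M. Shirmohammadi. On the complexity of value iteration. ICALP 2019.
3. N. Berger, N. Kapur, L. J. Schulman, V. Vazirani. Solvency games. FSTTCS 2008.
4. F. Blahoudek, T. Brázdil, P. Novotný, M. Ornik, P. Thangeda, U. Topcu. Qualitative controller synthesis for consumption Markov decision processes. CAV 2020. arXiv:2005.07227.
5. T. Brázdil, V. Brožek, K. Etessami. One-counter stochastic games. FSTTCS 2010. arXiv:1009.5636.
6. T. Brázdil, V. Brožek, K. Etessami, A. Kučera. Approximating the termination value of one-counter MDPs and stochastic games. Inf. Comput. 222, 2013. arXiv:1104.4978.
7. T. Brázdil, V. Brožek, K. Etessami, A. Kučera, D. Wojtczak. One-counter Markov decision processes. SODA 2010. arXiv:0904.2511.
8. K. Etessami, M. Yannakakis. Recursive Markov decision processes and recursive stochastic games. ICALP 2005.
9. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: Decidable and undecidable problems. ICALP 2010.
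10. S. Göller, M. Lohrey. Branching-time model checking of one-counter processes. STACS 2010. arXiv:0909.1102.
11. P. Hunter. Reachability in succinct one-counter games. RP 2015. arXiv:1407.1996.
12. P. Jančar, P. Osička, Z. Sawa. Countdown games, and simulation on (succinct) one-counter nets. Log. Methods Comput. Sci. 19, 2023.
13. P. Jančar, Z. Sawa. A note on emptiness for alternating finite automata with a one-letter alphabet. Inf. Process. Lett. 104, 2007.
14. T. M. Liggett, S. A. Lippman. Stochastic games with perfect information and time average payoff. SIAM Review 11, 1969.
15. OpenAI. Turn-based stochastic mean-payoff games in deterministic quasipolynomial time. Preprint, github.com/openai/math, October 2026.
16. J. Piribauer, C. Baier. Positivity-hardness results on Markov decision processes. TheoretiCS 3, 2024. arXiv:2302.13675.
17. M. L. Puterman. *Markov Decision Processes.* Wiley, 1994.
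18. O. Serre. Parity games played on transition graphs of one-counter processes. FoSSaCS 2006.
19. H. T. Siegelmann, E. D. Sontag. On the computational power of neural nets. J. Comput. Syst. Sci. 50, 1995.
20. I. Walukiewicz. Pushdown processes: Games and model-checking. Inf. Comput. 164, 2001.
21. D. Yarotsky. Error bounds for approximations with deep ReLU networks. Neural Networks 94, 2017.

## Technical Appendix

### A.1 Proof of Lemma 2

For $Y\subseteq X\subseteq Q$ and $h\ge0$, put
$$g_h(X,Y)=\mathit{Attr}(\mathcal G_Y,U^X_{\le h})[1].$$
Level 0 of this attractor is $Y$.

Consider $\mathit{Attr}(\mathcal G_Y,U^X_{\le h+1})$. Its levels above 1 interact with the lower ones only through level 1. If level 1 is fixed to $Y'$, the least set closed under the attractor conditions on the higher levels has level 2 equal to $g_h(f(X),Y')$. Hence $g_{h+1}(X,Y)$ is the least $Y'\subseteq f(X)$ that is closed under the attractor conditions on level 1 when levels 0, 1, 2 are
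$$Y,\qquad Y',\qquad g_h(f(X),Y').$$

So $g_{h+1}$ is obtained from $g_h$ by an operation that does not depend on $h$. The sets $g_h(X,Y)$ grow with $h$, and their sizes sum to at most $M$. Therefore $g_h=g_M$ for all $h\ge M$.

In the same way, $\mathit{Attr}(\mathcal G,U^Z_{\le h})[0]$ is the least $Y\subseteq Z$ that is closed on level 0 when level 1 is $g_h(Z,Y)$. It too is constant for $h\ge M$.

Finally, the games are finitely branching. Every member of an untruncated attractor thus has a finite derivation, and so belongs to the truncated attractor for some $h$. ∎

### A.2 Proof of Lemma 3

Let the game $\mathcal W$ have $n$ states and $k$ edges, and let $L$ be a common denominator of its probabilities. Put $\varepsilon=1/(2n^2(kL)^n)$, a number of polynomial bit length. In the game $\mathcal W^\varepsilon$, each chance state behaves as before with probability $1-\varepsilon$. With probability $\varepsilon$ it moves, with weight 0, to a new Max state, which picks any edge of that chance state. We show:

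> $\mathcal W$ is descending iff all mean-payoff values of $\mathcal W^\varepsilon$ are negative. (5)

*Bottom components.* Fix positional strategies in $\mathcal W$, and a bottom strongly connected component of the resulting Markov chain. Its *drift* is the mean weight under the stationary distribution.

In this component, $\mathsf{Down}$ holds almost surely iff the drift is at most 0 and there is a cycle of negative weight. Both conditions are clearly necessary. If they hold, consider the weights of the excursions from a state on the negative cycle. They are independent and identically distributed, have mean at most 0, and are not almost surely 0. Such a random walk is almost surely unbounded from below, by the law of large numbers or the Chung–Fuchs theorem.

Positional choices in the new states do not change the bottom components on the original states, and they change each edge probability by at most $\varepsilon$. The extra steps of weight 0 do not affect the sign of the drift. By the Markov chain tree theorem, the drift has the sign of a sum of at most $nk^n$ terms, each being a weight times a product of at most $n$ edge probabilities. In $\mathcal W$ this sum is an integer multiple of $L^{-n}$. The perturbation changes it by at most $n^2k^n\varepsilon<L^{-n}$. So a positive drift stays positive.

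*From right to left in (5).* Let $\sigma$ be an optimal positional strategy of Max in $\mathcal W^\varepsilon$. Against any positional strategy of Min, every bottom component has negative drift in $\mathcal W^\varepsilon$. It therefore contains a negative cycle, and its drift in $\mathcal W$ is at most 0. So $\sigma$ enforces $\mathsf{Down}$ almost surely in $\mathcal W$ against all positional strategies. By Fact 1(a), applied with $\sigma$ fixed, it does so against all strategies.

*From left to right in (5).* By Fact 1(a), some positional $\sigma$ enforces $\mathsf{Down}$ almost surely from all states. Let $\pi$ be an optimal positional strategy of Min in $\mathcal W^\varepsilon$. Each bottom component of $(\sigma,\pi)$ in $\mathcal W$ has a drift $\mu\le0$ and a negative cycle.

By the Poisson equation, there is a function $h$ on the component such that the *corrected weight* $d+h(s')-h(s)$ of an edge from $s$ to $s'$ has mean $\mu$ in every state $s$. In each new state, let Max pick an edge of least corrected weight. The mean corrected weight is then at most $\mu$ in every state.

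If $\mu<0$, the perturbed drift is negative. If $\mu=0$, the negative cycle contains an edge of negative corrected weight. This edge leaves a chance state, because the edges chosen by the players have corrected weight $\mu=0$. In that state the mean becomes negative, so the perturbed drift is again negative. Thus Max achieves a negative mean payoff against $\pi$ from every state, which proves (5).

*The algorithm.* By (5), one sign test decides whether a game is descending.

If $\mathcal W$ is descending, we delete edges of Max one at a time, keeping the game descending. By Fact 1(a), this is possible until every Max state has a single edge. What remains is the required strategy.

Otherwise, we delete edges of Min in the same way, keeping the game non-descending, until Min has no choices. In the resulting MDP, some state has supremum probability less than 1 of reaching the sum $-1$. If not, Max could concatenate strategies with summable errors, so $\mathsf{Down}$ would have value 1 everywhere, and the MDP would be descending by Fact 1(a). We find such a state by Fact 1(b). Against the strategy of Min that we have fixed, Max cannot make the sum reach $-1$ almost surely from it. ∎
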